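\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,mathrsfs,mathtools,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\ket}[1]{\left|#1\right\rangle}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator*{\Res}{Res}
\allowdisplaybreaks

\begin{document}
\title[Screening operators of corner vertex algebras]{On the screening operators of corner vertex algebras and $q$-characters of quantum affine superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

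\begin{abstract}
We describe all corner vertex algebras $Y_{n_1,n_2,n_3}$ with irrational parameter as kernels of screening operators. If one label vanishes, the algebra is the joint kernel of the usual screening operators for every ordering of the free fields, as conjectured, and the same holds for the vacuum module of its $q$-deformation. For three non-zero labels this is false in general, and we prove that one more fermionic screening operator suffices. We also show that the $q$-characters of the quantum affine superalgebra of type $A$ are limits of fields of the $q$-deformed algebra.
\end{abstract}
\maketitle

\section{Introduction}

The $q$-characters of a quantum affine algebra were discovered as limits of fields of a deformed $W$-algebra \cite{FR}. Much of their combinatorics reflects the two descriptions of such an algebra, by generating fields and as a joint kernel of screening operators. For the quantum affine superalgebra of type $A$, the place of the $W$-algebra is taken by a corner vertex algebra. In this article we compare the two descriptions of the latter, and we lift $q$-characters to its deformation.

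\subsection{Corner vertex algebras and quantum affine superalgebras}

Let $h_1+h_2+h_3=0$. The affine Yangian of $\mathfrak{gl}_1$ and the quantum toroidal algebra $\mathcal{E}$ have Fock modules of three colors. To a sequence $\bc=(c_1,\dots,c_n)$ of colors one attaches the tensor product $\pi(\bc)$ of these modules. In the Yangian case it is a Heisenberg vertex algebra, with two distinguished subalgebras
\[
Y(\bc)\subset W(\bc)=\bigcap_{k=1}^{n-1}\ker S_k .
\]
Here $Y(\bc)$ is generated by the fields of weight at most $3$ of the Miura transformation, and $S_k$ is the screening operator between the $k$-th and $(k+1)$-st factors. If the color $i$ occurs $n_i$ times, then $Y(\bc)$ is the free field model of the algebra $Y_{n_1,n_2,n_3}$ of Gaiotto and Rap\v{c}\'ak \cite{GR}. The expectation that the two descriptions agree goes back to Bershtein, Feigin and Merzon \cite{BFM} and to Litvinov and Spodyneiko \cite{LS}; see \cite{PR,RSYZ} for its formulation in terms of the Miura transformation.

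A sequence with two colors is a parity sequence for $\mathfrak{gl}_{M|N}$. Lee \cite{Lee} found the deformed Cartan matrix of the $q$-deformed $Y_{0,N,M}$ in the universal $R$-matrix of the corresponding generalized quantum group. This led him to expect that the screening operators of $Y_{0,N,M}$ govern the $q$-characters, which is also suggested by the $qq$-characters of \cite{FJM1,FJM2}.

\subsection{Main results}

We assume $h_1/h_2\notin\mathbb{Q}$. For $p=(n_1,n_2,n_3)$, let $\mathcal{P}(p)$ be the set of plane partitions in $\mathbb{Z}_{\geq0}^3$ that do not contain the box $p$.

\subsubsection{Two colors}

The first result is Theorem \ref{thm:two} and Corollary \ref{cor:deformed}.

\begin{thmA}
If $\bc$ has at most two colors, in any order, then $W(\bc)=Y(\bc)$. This vertex algebra is simple and has a basis indexed by $\mathcal{P}(p)$. For generic parameters, the joint kernel of the $q$-deformed screening operators on the vacuum Fock module is likewise the irreducible $\mathcal{E}$-module with basis $\mathcal{P}(p)$.
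\end{thmA}

The proof computes no cohomology. We show that $\pi(\bc)$ has no singular vectors. It follows that the contragredient module of $W(\bc)$ is a quotient of $Y(\bc)$, and the theorem results from comparing dimensions.

\subsubsection{Three colors}

With three colors $Y(\bc)$ is not simple, and the expected equality fails. By Theorem A, $Y(1^{n_1}2^{n_2})\cong Y(2^{n_2}1^{n_1})$. Hence $Y(1^{n_1}2^{n_2})\otimes\pi(3^{n_3})$ also carries a screening operator $S_{13}$ between the colors $1$ and $3$.

\begin{thmB}
For every $\bc$, the vertex algebra $Y(\bc)$ depends only on $p$ and has a basis indexed by $\mathcal{P}(p)$. If $\bc=(1^{n_1}2^{n_2}3^{n_3})$ with $n_1n_2n_3\neq0$, then
\[
Y(\bc)=W(\bc)\cap\ker S_{13}.
\]
If moreover $n_3=1$, then $Y(\bc)\neq W(\bc)$.
\end{thmB}

See Theorem \ref{thm:three}, which describes $Y(\bc)$ by screening operators for any order, Corollary \ref{cor:block} and Proposition \ref{prop:fail}. Here we control the leading terms of the kernel in the basis of Jack polynomials.

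\subsubsection{Lifting $q$-characters}

Let $\epsilon=\epsilon_{M|N}$, and let $\mathcal{F}_{\mathbb{Z}}(\epsilon)$ be the category of finite-dimensional modules of \cite[Section 5.3]{Lee}. The deformed $Y_{0,N,M}$ has two parameters $q,\widetilde q$.

\begin{thmC}
Assume $M,N>0$, $M\neq N$ and $M+N\geq4$. The $q$-character of every module in $\mathcal{F}_{\mathbb{Z}}(\epsilon)$ is the specialization at $\widetilde q=-q^{-1}$ of a finite sum of vertex operators commuting with the screening operators of the deformed $Y_{0,N,M}$.
\end{thmC}

The class $D$ of the one-dimensional module is treated here as a scalar; see Theorem \ref{thm:lift}. No assumption is made on the success of a Frenkel--Mukhin-type algorithm.

\subsection{Earlier works}

For one color and generic parameter, Theorem A is due to Feigin and Frenkel \cite{FF}. When a second color occurs once, the kernel is a Heisenberg coset studied in \cite{CGN}. Creutzig and Linshaw \cite{CL} proved the triality of the algebras with a vanishing label, defined as cosets. We are not aware of a determination of the kernel beyond such cases. That a third fermionic screening operator should play a role was anticipated in \cite{BFM}. Lemma \ref{lem:singular} is modelled on cyclicity criteria for Yangians such as those of \cite{HZ}.

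For simple Lie algebras, the lifting of fundamental $q$-characters was conjectured in \cite{FR}; see \cite{A} for recent progress. The fields $T_l$ of Section \ref{sec:qchar} are known \cite{HMNW,FJM2}, and the generating matrix used there is the rational difference operator of \cite{LuM}. What Theorem C adds is the passage to arbitrary modules.

We do not decide for which sequences with three colors one has $Y(\bc)\neq W(\bc)$, and we do not prove a converse to Theorem C.

\subsection{Organization}

Section \ref{sec:Y} introduces the algebras and the Yangian action. Theorems A, B and C are proved in Sections \ref{sec:two}, \ref{sec:three} and \ref{sec:qchar} respectively. The last section can be read independently.

\section{Corner vertex algebras and the affine Yangian}\label{sec:Y}

\subsection*{Notations and conventions}

We fix non-zero $h_1,h_2,h_3\in\mathbb{C}$ with sum $0$ and $h_1/h_2\notin\mathbb{Q}$. The following notations are used in Sections \ref{sec:Y}--\ref{sec:three}.
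\begin{itemize}
\item $\sigma=h_1h_2h_3$ and $\varphi(z)=\prod_{i=1}^3(z+h_i)/(z-h_i)$.
\item $\chi(b)=\sum b_ih_i$ is the \textit{content} of $b\in\mathbb{Z}^3$. Two boxes have the same content if and only if they lie on the same \textit{diagonal}, that is, differ by a multiple of $(1,1,1)$.
\item $\bc\in\{1,2,3\}^n$, $p_1=0$, $p_{k+1}=p_k+\be_{c_k}$ and $u_k=\chi(p_k)$. We put $p=p_{n+1}$ and $u=u_{n+1}$.
\item $\mathbb{L}_k=(p_k+\mathbb{Z}_{\geq0}^3)\setminus(p_{k+1}+\mathbb{Z}_{\geq0}^3)$ is the $k$-th \textit{layer}. A \textit{diagram} in $\mathbb{L}_k$ is a finite order ideal of it.
\item A plane partition is a finite order ideal of $\mathbb{Z}_{\geq0}^3$. It belongs to $\mathcal{P}(p)$ if and only if it is contained in $\bigcup_k\mathbb{L}_k$.
\end{itemize}

\subsection{Screening operators and generating fields}

Let $\kappa_k=-h_{c_k}/\sigma$, and let $F_k=\mathbb{C}[a_{k,-m}]_{m>0}$ be the Heisenberg vertex algebra with $[a_{k,m},a_{k,m'}]=m\kappa_k\delta_{m+m',0}$. We set
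\[
\pi(\bc)=F_1\otimes\cdots\otimes F_n,\qquad J_k=a_{k,-1}\ket0,\qquad J=\sum_kJ_k,\qquad a_m=\sum_ka_{k,m}.
\]
For $1\leq k<n$, choose a color $d\notin\{c_k,c_{k+1}\}$ and put $\alpha=h_d^{-1}(J_k/\kappa_k-J_{k+1}/\kappa_{k+1})$. The \textit{screening operator} is
\[
S_k=\Res_{w=0}\ \exp\Big(\sum_{m>0}\frac{\alpha_{-m}}{m}w^m\Big)\exp\Big(-\sum_{m>0}\frac{\alpha_m}{m}w^{-m}\Big)\,dw ,
\]
regarded as a map from $\pi(\bc)$ to the Fock module $\pi_\alpha$ of charge $\alpha$. Its kernel is a vertex subalgebra, whose action commutes with $S_k$. With $\bar u_k=(u_k+u_{k+1})/2$, we define
\begin{align*}
T&=\sum_k\Big(\frac{J_k^2}{2\kappa_k}-\bar u_k\,\partial J_k\Big),\\
U&=\sum_k\Big(\frac{J_k^3}{6\kappa_k^2}-\frac{\bar u_k}{2\kappa_k}J_k\partial J_k+\frac{u_k^2+u_ku_{k+1}+u_{k+1}^2}{12}\,\partial^2J_k\Big)+\frac\sigma4\sum_{k<l}(J_k\partial J_l-J_l\partial J_k).
\end{align*}
Then $T$ is a conformal vector. We write $T(z)=\sum L_mz^{-m-2}$ and $U(z)=\sum U_mz^{-m-3}$.

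\begin{defn}
Let $Y(\bc)\subset\pi(\bc)$ be the vertex subalgebra generated by $J$, $T$ and $U$, and let $W(\bc)=\bigcap_k\ker S_k$.
\end{defn}

The operator $H=U_0+\frac\sigma2\sum_{m>0}m\,a_{-m}a_m$ on $\pi(\bc)$ is given by
\begin{align}
H&=\sum_kH_k+\sigma\sum_{k<l}\sum_{m>0}m\,a_{k,m}a_{l,-m},\label{eq:H}\\
H_k&=\frac1{2\kappa_k^2}\sum_{m,m'>0}\big(a_{k,-m}a_{k,-m'}a_{k,m+m'}+a_{k,-m-m'}a_{k,m}a_{k,m'}\big)\nonumber\\
&\qquad+\sum_{m>0}\Big(\frac{u_k}{\kappa_k}+\frac{\sigma(m-1)}2\Big)a_{k,-m}a_{k,m}.\nonumber
\end{align}

\begin{lem}\label{lem:gen}
We have $Y(\bc)\subset W(\bc)$. A subspace of $\pi(\bc)$ is a $Y(\bc)$-submodule if and only if it is stable under $H$ and all $a_m$. The modes of $T$ and $U$ are expressed in these operators by formulas that depend on $\bc$ only through $u$.
\end{lem}

\begin{proof}
The second exponential in $S_k$ is the substitution $a_{k,-m}\mapsto a_{k,-m}-h_d^{-1}w^{-m}$, $a_{k+1,-m}\mapsto a_{k+1,-m}+h_d^{-1}w^{-m}$. It fixes $J$. Put $\beta=J_k/\kappa_k+J_{k+1}/\kappa_{k+1}$. The substitution sends $U$ to
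\[
U+\tfrac12(u_{k+1}\partial\alpha-\alpha\beta)\,w^{-1}+\tfrac12(\beta+u_{k+1}\alpha)\,w^{-2}-u_{k+1}w^{-3}.
\]
The product of this with $1+\alpha w+\frac12(\alpha^2+\partial\alpha)w^2+\cdots$ has no residue. Hence $J,U\in W(\bc)$. A direct computation gives
\[
a_1U=T+\tfrac u4\partial J,\quad a_2U=-\tfrac u2J,\quad L_1U=\tfrac{u^2}4\partial J,\quad L_2U=\tfrac14(h_1^2+h_2^2+h_3^2-3u^2)J .
\]
So $T\in W(\bc)$. For $m\neq0$, the commutator formula shows that $[a_m,U_0]-mL_m$ and $[L_m,U_0]-2mU_m$ are multiples of $a_m$, with coefficients depending only on $m$ and $u$. Together with $2L_0=[L_1,L_{-1}]$, this proves the other statements.
\end{proof}

From now on, a \textit{module} means a $Y(\bc)$-submodule of some $\pi(\bc)$. We also use \eqref{eq:H} with arbitrary parameters $u_k$. Adding a constant to all $u_k$ adds a multiple of the degree operator to $H$, so our statements apply to any block of consecutive factors of $\pi(\bc)$.

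\subsection{The Yangian action and $\ell$-weights}

We define
\[
e(z)=(z-\ad H)^{-1}a_{-1},\qquad f(z)=(z+\ad H)^{-1}a_1,\qquad\psi(z)=1+\sigma[a_1,e(z)].
\]
These are rational in $z$ on each graded piece. Let $e_j,f_j$ be the coefficients of $z^{-j-1}$ in $e(z),f(z)$, and let $\mathbf{Y}^+$ be the algebra generated by the $e_j$. Up to multiples of $a_{\mp1}$, the operators $e_1$ and $f_1$ are $L_{-1}$ and $L_1$. Hence $a_{-m}\in\mathbf{Y}^+$ for $m>0$, and $a_m$ is a polynomial in the $f_j$.

Formula \eqref{eq:H} is the coproduct of the affine Yangian of $\mathfrak{gl}_1$, so that $e(z),f(z),\psi(z)$ define an action of this algebra \cite{SV,Ts,RSYZ}. We use the following standard facts; for (Y4) see \cite{FJMM,Pr}.
\begin{enumerate}
\item[(Y1)] The coefficients of $\psi(z)$ commute with each other and with $H$, and $\psi(z)=1+\sigma[f(z),a_{-1}]$. The submodule generated by $\ket0$ is $\mathbf{Y}^+\ket0$.
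\item[(Y2)] Call the joint generalized eigenvalues $\Psi(z)$ of $\psi(z)$ the \textit{$\ell$-weights}. The polar part of $e$ (resp.\ $f$) at $x$ maps vectors of $\ell$-weight $\Psi(z)$ to vectors of $\ell$-weight $\Psi(z)\varphi(z-x)$ (resp.\ $\Psi(z)\varphi(z-x)^{-1}$).
\item[(Y3)] $F_k$ has a basis of Jack polynomials $\ket\lambda$, indexed by the diagrams in $\mathbb{L}_k$. They are eigenvectors of $\ell$-weight $\frac{z-u_k-h_{c_k}}{z-u_k}\prod_{b\in\lambda}\varphi(z-\chi(b))$.
\item[(Y4)] There is a unique irreducible module of highest $\ell$-weight $(z-u)/z$. If $p$ has a zero coordinate, its $\ell$-weights have multiplicity one and are
\[
\Psi_\Pi(z)=\frac{z-u}z\prod_{b\in\Pi}\varphi(z-\chi(b)),\qquad\Pi\in\mathcal{P}(p).
\]
\end{enumerate}
In particular $Y(\bc)=\mathbf{Y}^+\ket0$, by Lemma \ref{lem:gen} and (Y1).

\begin{lem}\label{lem:tri}
Write $\pi(\bc)=V\otimes F_n$. Then
\begin{align*}
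e(z)&=e(z)\otimes1+\psi(z)\otimes e(z)+\cdots,\\
f(z)&=1\otimes f(z)+f(z)\otimes\psi(z)+\cdots,\\
\psi(z)&=\psi(z)\otimes\psi(z)+\cdots,
\end{align*}
where the omitted terms raise the degree in $F_n$ by at least $2$, $1$ and $1$ respectively. If $G\subset F_n$ is spanned by a set of diagrams closed under adding boxes, then $V\otimes G$ is stable under $\psi(z)$.
\end{lem}

\begin{proof}
We have $H=H^0+\sigma\sum_{m>0}m\,a_m\otimes a_{-m}$, where $H^0=H\otimes1+1\otimes H$. Solve $(z-\ad H)e(z)=a_{-1}$ degree by degree in $F_n$. The part of degree $0$ is $e(z)\otimes1$, and the part of degree $1$ is
\[
(z-\ad H^0)^{-1}\big(1\otimes a_{-1}+\sigma[a_1,e(z)]\otimes a_{-1}\big)=\psi(z)\otimes e(z).
\]
The case of $f(z)$ is the same, and the formula for $\psi(z)$ follows by commuting $e(z)$ with $a_1$.

The algebra $\mathbf{Y}^+$ contains the $a_{-m}$ and is stable under $\ad H$. Hence all second tensor factors of $e(z)$ lie in $\mathbf{Y}^+$. Those of $\psi(z)$ then lie in the algebra generated by $\mathbf{Y}^+$ and the coefficients of $\psi(z)$. This algebra preserves $G$ by (Y2) and (Y3).
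\end{proof}

Thus the $\ell$-weights of $\pi(\bc)$ are the $\Psi_\Pi$, where $\Pi$ is now any union of diagrams in the layers. The functions $\varphi(z-x)$ are multiplicatively independent, because their divisors are translates of a non-zero element of the domain $\mathbb{Z}[\mathbb{C}]$. So $\Psi_\Pi$ determines the multiset of contents of $\Pi$. In particular, distinct plane partitions have distinct $\ell$-weights.

The \textit{leading term} of a homogeneous vector in $V\otimes F_n$ is its component of lowest degree in $F_n$. For a module $K$, let $\gr K$ be the span of the leading terms. By Lemma \ref{lem:tri}, it is stable under $\psi(z)\otimes\psi(z)$ and has the same $\ell$-weights as $K$, with multiplicities. The projection onto $V\otimes\ket0$ commutes with $e(z)$, and therefore
\begin{equation}\label{eq:proj}
Y(c_1,\dots,c_{n-1})\otimes\ket0\subset\gr Y(\bc).
\end{equation}

\begin{lem}\label{lem:move}
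Let $K\subset\pi(\bc)$ be a module with an eigenbasis $v_\Pi$ of $\ell$-weights $\Psi_\Pi$, indexed by a set $\mathcal{Q}$ of plane partitions. Suppose that $\Pi$ and $\Pi'=\Pi\sqcup\{b\}$ are plane partitions and $x=\chi(b)\neq u$. If one of $\Pi,\Pi'$ lies in $\mathcal{Q}$, then so does the other, and the residue of $f(z)$ at $x$ maps $v_{\Pi'}$ to a non-zero multiple of $v_\Pi$.
\end{lem}

\begin{proof}
Let $\nu(y)$ be the number of boxes of $\Pi$ of content $y$. The order of the pole of $\Psi_\Pi$ at $x$ is
\[
\delta_{x,0}+\sum_i\big(\nu(x-h_i)-\nu(x+h_i)\big).
\]
Let $b'$ run over the points of $\mathbb{Z}_{\geq0}^3$ on the diagonal of $b$ with $b'\leq b$. The boxes counted in this sum are exactly those $b'-\be_i$ and $b'+\be_i-(1,1,1)$ that lie in $\mathbb{Z}_{\geq0}^3$. A point $b'$ with $s$ positive coordinates contributes $s-\binom s2$, so the order is $1$. As $\varphi(0)=-1$, the same holds for $\Psi_{\Pi'}$.

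Since $H$ is diagonal on $K$, the poles of $e(z)$ and $f(z)$ are simple. Let $e_{[x]},f_{[x]}$ be their residues at $x$. By (Y1) and (Y2), the residue of $\psi(z)$ at $x$ is $\sigma[f_{[x]},e_{[x]}]$. No box of content $x$ can be removed from $\Pi$ or added to $\Pi'$. Hence $f_{[x]}e_{[x]}v_\Pi\neq0$ if $\Pi\in\mathcal{Q}$, and $e_{[x]}f_{[x]}v_{\Pi'}\neq0$ if $\Pi'\in\mathcal{Q}$.
\end{proof}

\section{The case of two colors}\label{sec:two}

\subsection{Singular vectors and self-duality}

A homogeneous vector $v\neq0$ of positive degree is called \textit{singular} if $f(z)v=0$.

\begin{lem}\label{lem:singular}
If $\bc$ has at most two colors, then $\pi(\bc)$ has no singular vector.
\end{lem}

\begin{proof}
We use induction on $n$. A singular vector is killed by all $a_m$ with $m>0$, which settles $n=1$.

Let $v\in V\otimes F_n$ be singular. By Lemma \ref{lem:tri}, its leading term is killed by $1\otimes f(z)$. Therefore
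\[
v=w\otimes\ket0+w'\otimes a_{-1}\ket0+\cdots,\qquad w\neq0 .
\]
The component of $f(z)v=0$ in $V\otimes\ket0$ reads
\[
\frac{z-u}{z-u_n}f(z)w+\frac{\kappa_n}{z-u_n}w'=0 .
\]
By induction $f(z)w\neq0$, so $f(z)w$ has a pole at $u$. By (Y2), $u$ is the content of a box of some layer $\mathbb{L}_k$ with $k<n$. Thus $p-p_k$ is, up to a multiple of $(1,1,1)$, a non-negative vector whose $c_k$-th coordinate is zero. In other words, each color occurs in $(c_k,\dots,c_n)$ at least as often as $c_k$ does. All three colors then occur, a contradiction.
\end{proof}

\begin{thm}\label{thm:two}
If $\bc$ has at most two colors, then $W(\bc)=Y(\bc)$, and it is the irreducible module of \textup{(Y4)}.
\end{thm}

\begin{proof}
Write $Y\subset W$ for the two algebras. A vector $\sum_lx_lJ_l$ is killed by $S_k$ if and only if $x_k=x_{k+1}$, so $W_1=\mathbb{C}J$. The conformal vector $T^\circ=T+\frac u2\partial J\in Y$ defines the same grading as $T$. It satisfies $L_1^\circ J=0$, since $L_1J=-u^2/\sigma$ and $a_1J=-u/\sigma$.

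Let $W^\vee$ be the contragredient of the $Y$-module $W$ with respect to $T^\circ$, and let $v^\vee\in W_0^\vee$ be dual to $\ket0$. From $L_1^\circ W_1=0$ we get $L_{-1}v^\vee=0$. For any vector killed by $L_{-1}$ in a module over a vertex operator algebra, there is a homomorphism from the algebra to the module sending $\ket0$ to that vector \cite{Li}. We thus obtain a homomorphism of $Y$-modules
\[
\phi:Y\longrightarrow W^\vee,\qquad\ket0\longmapsto v^\vee .
\]
The annihilator of its image is a graded submodule of $W$ with zero part of degree $0$. A non-zero vector of minimal degree in it would be singular. By Lemma \ref{lem:singular} the annihilator vanishes, and $\phi$ is surjective. Hence $\dim W_j\leq\dim Y_j$ for all $j$, which proves $W=Y$.

By the same lemma, every non-zero submodule of $Y$ contains $\ket0$. So $Y$ is irreducible.
\end{proof}

\subsection{The $q$-deformation}

Let $\mathcal{E}$ be the quantum toroidal algebra of $\mathfrak{gl}_1$ with $\mathrm{q}_1\mathrm{q}_2\mathrm{q}_3=1$, where $\mathrm{q}_1,\mathrm{q}_2$ are indeterminates. Let $\pi^{\mathrm{q}}(\bc)$ be the tensor product of its Fock modules of colors $\bc$, realized by vertex operators. We take the \textit{vacuum} spectral parameters, for which the integral $S_k^{\mathrm{q}}$ of each screening current is defined and lowers the Fock degree by one. The $S_k^{\mathrm{q}}$ are homomorphisms of $\mathcal{E}$-modules. After a rescaling of the modes, they tend to the $S_k$ when $\mathrm{q}_i=e^{\hbar h_i}$ and $\hbar\to0$; see \cite[Section 5]{BFM} and \cite{FJMV}.

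\begin{cor}\label{cor:deformed}
If $\bc$ has at most two colors, then $\bigcap_k\ker S_k^{\mathrm{q}}$ is the $\mathcal{E}$-submodule generated by $\ket0$. It is irreducible, with a basis indexed by $\mathcal{P}(p)$.
\end{cor}

\begin{proof}
Ranks can only drop in the limit. By Theorem \ref{thm:two}, the dimension of the kernel in degree $j$ is therefore at most the number of $\Pi\in\mathcal{P}(p)$ with $j$ boxes.

The bound for $j=1$ shows that the highest $\ell$-weight of $\ket0$ is a rational function of degree at most one. The ratio of its values at $0$ and $\infty$ is given by the level $\mathrm{q}_1^{n_1}\mathrm{q}_2^{n_2}\mathrm{q}_3^{n_3}\neq1$. The irreducible module with such a highest $\ell$-weight has a basis indexed by $\mathcal{P}(p)$ \cite{FJMM}. It is a subquotient of the kernel, and so it is the whole kernel.
\end{proof}

\section{The case of three colors}\label{sec:three}

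\subsection{Reordering and leading terms}

\begin{lem}\label{lem:reorder}
If $\bc'$ is a permutation of $\bc$, there is a unique isomorphism $Y(\bc)\to Y(\bc')$ that fixes $\ket0$ and commutes with $H$ and all $a_m$. It is an isomorphism of vertex algebras.
\end{lem}

\begin{proof}
Uniqueness is clear. For existence it is enough to exchange $c_k$ and $c_{k+1}$. Theorem \ref{thm:two} gives an isomorphism $R:Y(c_k,c_{k+1})\to Y(c_{k+1},c_k)$, because both sides are irreducible of the same highest $\ell$-weight. In \eqref{eq:H}, these two factors enter only through their own operator $H$ and the sums $a_{k,m}+a_{k+1,m}$. Hence $1\otimes R\otimes1$ is an isomorphism of modules, and we restrict it to the submodules generated by $\ket0$. By Lemma \ref{lem:gen}, it intertwines the generating fields.
\end{proof}

\begin{lem}\label{lem:twosite}
Let $n=2$ and $\Pi\in\mathcal{P}(p)$. Put $\lambda=\Pi\cap\mathbb{L}_1$ and $\mu=\Pi\cap\mathbb{L}_2$. The eigenvector $v_\Pi\in Y(\bc)$ has leading term proportional to $\ket\lambda\otimes\ket\mu$.
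\end{lem}

\begin{proof}
The leading term is a combination of vectors $\ket{\lambda'}\otimes\ket{\mu'}$ having the same multiset of contents as $\Pi$. A box of $\mathbb{L}_1$ is the lowest point of its diagonal in $\mathbb{Z}_{\geq0}^3$, so it lies in every plane partition that meets this diagonal. Hence $\lambda'\subset\lambda$, and equality forces $\mu'=\mu$. It remains to show that $v_\Pi$ has a component of degree at least $|\lambda|$ in $F_1$.

For $\mu=\emptyset$ this follows from \eqref{eq:proj}. In general, no box of $\Pi$ has content $u$, because $p$ has a zero coordinate. By Lemma \ref{lem:move}, $v_\lambda$ is then obtained from $v_\Pi$ by applying residues of $f(z)$, and these do not raise the degree in $F_1$.
\end{proof}

\subsection{The main theorem}

Let $n\geq2$, $\bc'=(c_1,\dots,c_{n-1})$ and $c=c_n$. For each color $i$ occurring in $\bc'$, choose a permutation $\bc^{(i)}$ of $\bc'$ that ends with $i$. Let $\iota_i:Y(\bc')\to\pi(\bc^{(i)})$ be the embedding given by Lemma \ref{lem:reorder}. We define an operator on $Y(\bc')\otimes F_n$ by
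\[
S^{(i)}=S_{n-1}\circ(\iota_i\otimes1),
\]
where $S_{n-1}$ is the last screening operator of the sequence $(\bc^{(i)},c)$.

\begin{thm}\label{thm:three}
For every $\bc$ of length $n\geq2$, the following hold.
\begin{enumerate}
\item $Y(\bc)=\bigcap_i\ker S^{(i)}$ inside $Y(\bc')\otimes F_n$.
\item $Y(\bc)$ has an eigenbasis $v_\Pi$ of $\ell$-weights $\Psi_\Pi$, indexed by $\Pi\in\mathcal{P}(p)$.
\item The leading term of $v_\Pi$ is proportional to $v_{\Pi\setminus\mathbb{L}_n}\otimes\ket{\Pi\cap\mathbb{L}_n}$.
\end{enumerate}
\end{thm}

\begin{proof}
The case $n=2$ is Theorem \ref{thm:two} and Lemma \ref{lem:twosite}. Let $n\geq3$, and assume the theorem for all shorter sequences. Put $K=\bigcap_i\ker S^{(i)}$. It is a module containing $\ket0$, so $Y(\bc)\subset K$.

\textit{Step 1.} We claim that $\gr K$ lies in the span of those $v_{\Pi'}\otimes\ket\lambda$ for which $\Pi'\cup\lambda$ is a plane partition.

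Let $\sum_\lambda w_\lambda\otimes\ket\lambda$ be the leading term of $v\in K$. Fix $i$, and write $\pi(\bc^{(i)})=V\otimes F$, where $F$ is the last factor. The layer of $F$ is
\[
\mathbb{L}^{(i)}=(p_n-\be_i+\mathbb{Z}_{\geq0}^3)\setminus(p_n+\mathbb{Z}_{\geq0}^3).
\]
Since $S^{(i)}v=0$, Theorem \ref{thm:two} gives $(\iota_i\otimes1)v\in V\otimes Y(i,c)$. By Lemma \ref{lem:twosite}, we get $\iota_iw_\lambda\in V\otimes G_\lambda$, where $G_\lambda\subset F$ is spanned by the diagrams containing $(\lambda-\be_i)\cap\mathbb{L}^{(i)}$.

The subspace $\iota_i^{-1}(V\otimes G_\lambda)$ is stable under $\psi(z)$ by Lemma \ref{lem:tri}. It is therefore spanned by some of the $v_{\Pi'}$. For each of these, the leading term of $\iota_iv_{\Pi'}$ lies in $V\otimes G_\lambda$. By (3) for $\bc^{(i)}$, every $\Pi'$ occurring in $w_\lambda$ thus satisfies
\begin{equation}\label{eq:support}
(\lambda-\be_i)\cap\mathbb{L}^{(i)}\subset\Pi'.
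\end{equation}

Now let $b\in\lambda$, and let $i$ be any color such that $b-\be_i$ lies in $\mathbb{Z}_{\geq0}^3\setminus\mathbb{L}_n$. Then $b_i=(p_n)_i\geq1$. So $i$ occurs in $\bc'$ and $b-\be_i\in\mathbb{L}^{(i)}$. By \eqref{eq:support}, $b-\be_i\in\Pi'$. This proves the claim.

\textit{Step 2.} By Step 1, the $\ell$-weights of $K$ have multiplicity one and are of the form $\Psi_\Pi$ with $\Pi\in\mathcal{P}(p)$. Let $\mathcal{Q}\subset\mathcal{P}(p)$ index those of $Y(\bc)$. By \eqref{eq:proj} and (2) for $\bc'$, we have $\mathcal{P}(p_n)\subset\mathcal{Q}$.

Every $\Pi\in\mathcal{P}(p)$ is obtained from $\Pi\setminus\mathbb{L}_n\in\mathcal{P}(p_n)$ by adding boxes of $\mathbb{L}_n$ one at a time. None of them has content $u$, since the diagonal of $p$ meets the plane of $\mathbb{L}_n$ at $p-(1,1,1)\notin\mathbb{L}_n$. Lemma \ref{lem:move} gives $\mathcal{Q}=\mathcal{P}(p)$. Hence the inclusion $Y(\bc)\subset K$ and that of Step 1 are equalities, which proves (1)--(3).
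\end{proof}

Comparing (2) with (Y4), we see that $Y(\bc)$ is simple if and only if $n_1n_2n_3=0$.

\subsection{The additional screening operator}

Let $\bc=(1^{n_1}2^{n_2}3^{n_3})$ with $n_1n_2n_3\neq0$. By Theorem \ref{thm:two} and Lemma \ref{lem:reorder},
\[
W(\bc)\subset Y(1^{n_1}2^{n_2})\otimes\pi(3^{n_3})\hookrightarrow\pi(2^{n_2}1^{n_1}3^{n_3}).
\]
We denote by $S_{13}$ the screening operator of the last space between its factors of colors $1$ and $3$.

\begin{cor}\label{cor:block}
We have $Y(\bc)=W(\bc)\cap\ker S_{13}$.
\end{cor}

\begin{proof}
The right-hand side is a module containing $\ket0$, so it contains $Y(\bc)$. Let $v$ belong to it. Then $v\in Y(\bc')\otimes F_n$, by Theorem \ref{thm:two} if $n_3=1$ and by induction on $n_3$ otherwise. We check the conditions of Theorem \ref{thm:three}(1).

If $n_3>1$, we take $S^{(3)}=S_{n-1}$. By Theorem \ref{thm:two}, $v$ lies in $\pi(1^{n_1})\otimes Y(2^{n_2}3^{n_3})$. Reordering $2^{n_2}3^{n_3-1}$ as $3^{n_3-1}2^{n_2}$ maps $Y(2^{n_2}3^{n_3})$ onto $Y(3^{n_3-1}2^{n_2}3)$, which is killed by its last screening operator. Hence $S^{(2)}v=0$ for $\bc^{(2)}=(1^{n_1}3^{n_3-1}2^{n_2})$.

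Since $S_{13}v=0$, the image of $v$ in $\pi(2^{n_2}1^{n_1}3^{n_3})$ lies in $\pi(2^{n_2})\otimes Y(1^{n_1}3^{n_3})$. The same argument gives $S^{(1)}v=0$.
\end{proof}

\begin{prop}\label{prop:fail}
For $\bc=(1^l2^m3)$ with $l,m\geq1$, the inclusion $Y(\bc)\subset W(\bc)$ is strict in degree $(l+1)m+1$.
\end{prop}

\begin{proof}
By Theorem \ref{thm:two}, $W(\bc)$ is the kernel of $S_{n-1}$ on $Y(1^l2^m)\otimes F_n$. Let
\[
R=\{(x,y,0)\,|\,0\leq x\leq l,\ 0\leq y<m\},\qquad\Pi=R\cup\{(l,m,0)\}.
\]
Then $\Psi_\Pi$ is an $\ell$-weight of $Y(1^l2^m)\otimes F_n$. It is not an $\ell$-weight of $Y(\bc)$, because a plane partition meeting the diagonal of $(l,m,0)$ contains $(l-1,m,0)$. It suffices to show that $\Psi_\Pi$ does not occur in the target $\pi_\alpha$ of $S_{n-1}$.

Up to an additive constant, $H$ acts on $\pi_\alpha$ by \eqref{eq:H} with $u_{n-1},u_n$ replaced by $u_{n-1}-h_3$, $u_n+h_2$. This moves the corners of the last two layers to $(l,m-1,-1)$ and $(l,m+1,0)$. By (Y3), the highest $\ell$-weight becomes $\frac{z-u}z\varphi(z-u_n)$. If $\Psi_\Pi$ occurred, the contents of $R$ would therefore be those of a union of diagrams in the new layers.

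Among these layers, only the one with corner $(l,m-1,-1)$ meets the diagonal of $(l,m-1,0)\in R$. Its diagram would contain that corner, whose content is that of $(l+1,m,0)\notin R$. This is a contradiction.
\end{proof}

\section{$q$-characters as limits of deformed fields}\label{sec:qchar}

In this section $\epsilon=\epsilon_{M|N}$, with $M,N>0$, $M\neq N$ and $n=M+N\geq4$. We use the ring $\mathscr{Y}(\epsilon)$, the variables $Y_{i,a},\widetilde Y_{j,a},A_{i,a},D$ and the category $\mathcal{F}_{\mathbb{Z}}(\epsilon)$ of \cite{Lee}. The simple objects of $\mathcal{F}_{\mathbb{Z}}(\epsilon)$ are composition factors of tensor products of the natural modules $L(Y_{1,q^{2j}})$, their duals, and the one-dimensional modules $D^{\pm}$.

\subsection{Screened fields}

Let $q,\widetilde q$ be independent variables. We set $q_k=q$ for $k\leq M$ and $q_k=\widetilde q$ for $k>M$, and
\[
t=q\widetilde q,\qquad\bar q_k=t/q_k,\qquad\theta_c(y)=\frac{cy-c^{-1}}{y-1}.
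\]
A \textit{field} is a Laurent polynomial over $\mathbb{Q}(q,\widetilde q)$ in variables $\Lambda_k(a)$, where $1\leq k\leq n$ and $a\in q^{\mathbb{Z}}\widetilde q^{\mathbb{Z}}$. A monomial stands for the normally ordered product of the vertex operators $\Lambda_k(za)^{\pm1}$ of \cite{FJMV}. Put $A_k(a)=\Lambda_k(a)/\Lambda_{k+1}(a)$.

The contraction $\gamma_k(m;w)$ of a monomial $m$ with the $k$-th screening current is multiplicative in $m$. Suitably normalized, it is given by
\[
\gamma_k(\Lambda_k(a);w)=\theta_{1/\bar q_k}(tw/a),\qquad\gamma_k(\Lambda_{k+1}(a);w)=\theta_{\bar q_{k+1}}(w/ta),
\]
and it equals $1$ on the other variables.

\begin{defn}
A field $X=\sum x_mm$ is \textit{screened} if, for every $k$, the $\gamma_k(m;w)$ with $x_m\neq0$ have only simple poles and
\begin{equation}\label{eq:screen}
\sum_m\sum_ax_m\Res_{w=a}\Big(\gamma_k(m;w)\frac{dw}w\Big)\,m\,\mathsf{S}_k(a)=0 .
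\end{equation}
Here $a$ runs over $q^{\mathbb{Z}}\widetilde q^{\mathbb{Z}}$, and the symbols $\mathsf{S}_k(a)$ are subject to $\mathsf{S}_k(at)=A_k(a)\mathsf{S}_k(a/t)$.
\end{defn}

Equation \eqref{eq:screen} expresses that $X$ commutes with the screening operator (\textit{cf.}\ \cite[Section 6]{FJM1}). We call $X$ \textit{regular} if its coefficients have no pole at $\widetilde q=-q^{-1}$, and we then write $\bar X$ for its specialization. Let $\varpi$ be the ring homomorphism that sends $\bar\Lambda_k(a)$ to the $k$-th $\ell$-weight of $L(Y_{1,a})$. Thus
\[
\varpi\bar\Lambda_1(a)=Y_{1,a},\qquad\varpi\bar A_k(a)=A_{k,aq_1\cdots q_k}.
\]

\begin{thm}\label{thm:lift}
For every $V\in\mathcal{F}_{\mathbb{Z}}(\epsilon)$ there are finitely many regular screened fields $X_j$, $j\in\mathbb{Z}$, such that $\chi_q(V)=\sum_jD^j\varpi(\bar X_j)$.
\end{thm}

\subsection{Products and fusion}

Define $\langle m,A_k(a)\rangle=\gamma_k(m;at)/\gamma_k(m;a/t)$, and extend it multiplicatively in the second argument. One checks that $\langle\Lambda_j(a),A_k(a\zeta)\rangle=G_{jk}(\zeta)/G_{j,k+1}(\zeta)$, where $G_{jk}=1$ for $j>k$ and
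\[
G_{kk}=\frac{(\zeta-1)(\zeta-q_k^2)}{(\zeta-\bar q_k^{-2})(\zeta-t^2)},\qquad G_{jk}=\frac{(\zeta-q^2)(\zeta-\widetilde q^2)(\zeta-t^{-2})}{(\zeta-q^{-2})(\zeta-\widetilde q^{-2})(\zeta-t^2)}\quad(j<k).
\]
Since $G_{kj}(\zeta^{-1})=G_{jk}(\zeta)/G_{12}(\zeta)$, the pairing is symmetric on monomials in the $A_k(a)$.

We call a field \textit{pointed} if it is given as a monomial $m$ times a Laurent polynomial in the $A_k(a)$. Let $X_1,\dots,X_r$ be pointed, and translate the arguments of $X_s$ by an indeterminate $z_s$. Their \textit{operator product} is defined multilinearly by
\[
(m_1b_1)*\cdots*(m_rb_r)=\prod_sm_sb_s\cdot\prod_{s<s'}\langle m_s,b_{s'}\rangle\langle m_{s'},b_s\rangle\langle b_s,b_{s'}\rangle ,
\]
where the $b_s$ are monomials in the $A_k$.

\begin{lem}\label{lem:product}
Let $X_1,\dots,X_r$ be pointed and screened.
\begin{enumerate}
\item Their operator product satisfies \eqref{eq:screen}. Multiply it by a rational function of the $z_s$, and specialize the $z_s$ in $q^{\mathbb{Z}}\widetilde q^{\mathbb{Z}}$. If the coefficients stay finite and the poles of $\gamma_k$ from different factors stay distinct, the result is screened.
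\item If the $X_s$ are regular, then $\bar X_1\cdots\bar X_r$ is the specialization of a regular screened field.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Fix $s$, and fix terms of the other factors, with product $m'$. The poles coming from $X_s$ contribute a multiple of the left-hand side of \eqref{eq:screen} for $X_s$, after the substitution
\[
A_j(a)\mapsto\langle m',A_j(a)\rangle A_j(a),\qquad\mathsf{S}_k(a)\mapsto\gamma_k(m';a)\mathsf{S}_k(a).
\]
The $A_j(a)$ are algebraically independent, and the substitution respects the relation between the $\mathsf{S}_k(a)$. So the contribution vanishes. Under the stated conditions every residue specializes.

(2) Take $z_s=t^{2sB}$ with $B$ a large integer; then (1) applies. Each pairing is a product of factors $((yt^2-1)/(y-1))^{\pm1}$. At $t=-1$ such a factor becomes $1$, unless $y=t^{2j}$, in which case it becomes $((j+1)/j)^{\pm1}$. Here $j$ is a non-constant affine function of $B$. The operator products are therefore regular. Their specializations lie in a fixed finite-dimensional space and depend rationally on $B$, with value $\bar X_1\cdots\bar X_r$ at $B=\infty$. This value lies in the span of the values at large integers.
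\end{proof}

Let $x_k=(q_k-q_k^{-1})/(q-q^{-1})$, which specializes to $1$. The field $T_1(a)=\sum_kx_k\Lambda_k(a)$ is screened, since the residues for $\Lambda_k$ and $\Lambda_{k+1}$ cancel. The operator product of $l$ copies of it, multiplied by $\prod_{s<s'}G_{11}(z_{s'}/z_s)$, is
\[
\sum_{j_1,\dots,j_l}\ \prod_{s<s'}G_{j_sj_{s'}}(z_{s'}/z_s)\prod_sx_{j_s}\Lambda_{j_s}(az_s).
\]
By Lemma \ref{lem:product}(1), setting $z_s=\widetilde q^{2(s-1)}$ gives a screened field $T_l(a)$. We have $G_{jk}(\widetilde q^2)=0$ if $j<k$, or if $j=k$ and $q_k=\widetilde q$. All remaining factors specialize to $1$. Hence $T_l(a)$ is regular and
\begin{equation}\label{eq:Tl}
\bar T_l(a)=\sum_{j_1\geq\cdots\geq j_l}\ \prod_s\bar\Lambda_{j_s}(aq^{2-2s}),
\end{equation}
where an index $k$ with $q_k=\widetilde q$ occurs at most once.

This construction applies to any order of the $q_k$. Put $a_k=a(q_{k+1}\cdots q_n)^2$ and
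\[
\Lambda_k^*(a)=\Lambda_k(a_k)^{-1}\prod_{j>k}\frac{\Lambda_j(a_{j-1})}{\Lambda_j(a_j)} .
\]
We have $\theta_c(y)\theta_{1/c}(c^2y)=1$, and $\theta_{1/c}(ty)\theta_c(y/t)$ is the same for $c=q$ and $c=\widetilde q$. It follows that $\Lambda_{k+1}^*(a)/\Lambda_k^*(a)=A_k(a_k)$ and
\[
\gamma_k(\Lambda_{k+1}^*(a);w)=\theta_{1/\bar q_{k+1}}(tw/a_k),\qquad\gamma_k(\Lambda_k^*(a);w)=\theta_{\bar q_k}(w/ta_k),
\]
while the other contractions are trivial. Thus $\Lambda_n^*,\dots,\Lambda_1^*$ obey the rules of $\Lambda_1,\dots,\Lambda_n$ for the reversed sequence. We obtain regular screened fields $T_l^*(a)$. Their specializations are given by \eqref{eq:Tl} with $\Lambda^*$ in place of $\Lambda$ and with $j_1\leq\cdots\leq j_l$.

\subsection{Generators of the Grothendieck ring}

Put $\lambda_k(a)=\bar\Lambda_k(q^{-2a})$ for $a\in\mathbb{Z}$, and $\mathscr{R}=\mathbb{Q}[\lambda_k(a)^{\pm1}]$. Let $\mathbf{L}_k$ be the $\mathbb{Z}\times\mathbb{Z}$ matrix with entries $\lambda_k(a)$ at $(a,a+1)$, and set
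\[
\mathbf{A}=(1-\mathbf{L}_1)\cdots(1-\mathbf{L}_M),\qquad\mathbf{B}=(1+\mathbf{L}_n)\cdots(1+\mathbf{L}_{M+1}).
\]
Let $\mathbf{A}_\pm^{-1}$ be the expansions of $\mathbf{A}^{-1}$ in the $\mathbf{L}_k^{\pm1}$. We define $E=\mathbf{B}\mathbf{A}_+^{-1}$ and $E^*=\mathbf{B}\mathbf{A}_-^{-1}$. Then $E(a,a+l)=\bar T_l(q^{-2a})$. By the tableau formula \cite[Theorem 2.4]{Zh}, transported as in \cite{Lee}, $\varpi E(a,b)$ is the $q$-character of
\[
V[a,b]=L(Y_{1,q^{-2a}}Y_{1,q^{-2a-2}}\cdots Y_{1,q^{2-2b}}).
\]

To identify $E^*$, let $s_k=(-1)^{\epsilon_k}$ and $\Xi_k=\mathbf{L}_n^{-s_n}\cdots\mathbf{L}_{k+1}^{-s_{k+1}}$. The matrix $\mathbf{L}_k^*=\Xi_k\mathbf{L}_k^{-1}\Xi_k^{-1}$ has entries $\bar\Lambda_k^*(q^{-2a})$ at $(a+1,a)$, and
\[
E^*=(-1)^M(1-s_n\mathbf{L}_n^*)^{-s_n}\cdots(1-s_1\mathbf{L}_1^*)^{-s_1}\,\Xi_0 .
\]
The entries of $\Xi_0$ lie at $(a,a+N-M)$, and $\varpi$ maps them to $D^{-1}$. Hence $E^*(a,b)=0$ if $b-a>N-M$. Otherwise $\varpi E^*(a,b)$ is $\pm D^{-1}$ times the image of some $\bar T_l^*$, where $T_0^*=1$. For $l=1$, this image is the $q$-character of a dual natural module.

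By Lemma \ref{lem:product}(2), Theorem \ref{thm:lift} follows from the next statement.

\begin{prop}
The $q$-character of a simple module $L\in\mathcal{F}_{\mathbb{Z}}(\epsilon)$ is a polynomial over $\mathbb{Q}$ in $D^{\pm1}$ and the entries of $\varpi E$ and $\varpi E^*$.
\end{prop}

\begin{proof}
Up to a power of $D$, we may assume that $L$ is a composition factor of a tensor product $X$ of natural modules and of $r$ modules with $q$-characters $\pm\varpi E^*(a,b)$.

Grade $\mathscr{R}$ by $\deg\lambda_k(a)=\be_a\in\bigoplus_{\mathbb{Z}}\mathbb{Z}$. The entries of $E$ and $E^*$ are homogeneous. The map $\varpi$ is injective on each homogeneous component, because the $A_{k,a}$ are multiplicatively independent for $M\neq N$. Let $\xi\in\mathscr{R}$ be the lift of $\chi_q(L)$ having the same degree as the lift of $\chi_q(X)$. Let $I\subset\mathbb{Z}$ be an interval containing all indices $a,b$ that occur in $X$.

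\textit{Step 1.} Let $\mathsf{f}:\mathbb{Z}\to\mathscr{R}^M$ be the solution of $\mathbf{A}\mathsf{f}=0$ whose values at $0,\dots,M-1$ are the standard row vectors. The matrix $\Delta=\mathbf{A}_+^{-1}-\mathbf{A}_-^{-1}$ is killed by $\mathbf{A}$ on both sides. So $\Delta(a,b)=\mathsf{f}(a)\mathsf{g}(b)$ for column vectors $\mathsf{g}(b)$ with $\mathsf{g}\mathbf{A}=0$. The square matrix $(\mathsf{g}(0),\dots,\mathsf{g}(M-1))$ is unitriangular. With $\mathsf{F}=\mathbf{B}\mathsf{f}$, we have
\[
E(a,b)-E^*(a,b)=\mathsf{F}(a)\mathsf{g}(b).
\]
Choose $R$ such that $\xi$, and all $E(a,b),\mathsf{F}(a),\mathsf{g}(b)$ with $a,b\in I$, involve only the $\lambda_k(j)$ with $|j|\leq R$. Choose blocks $I_-$ and $I_+$ of $M$ consecutive integers, far to the left and to the right of $[-R,R]$. Let $\mathsf{F}_-$ and $\mathsf{g}_+$ be the square matrices formed by the $\mathsf{F}(a)$, $a\in I_-$, and by the $\mathsf{g}(b)$, $b\in I_+$.

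On $(I_-\cup I)\times(I\cup I_+)$, the matrix $E^*$ vanishes outside $I\times I$. Since $E-E^*$ has rank $M$, we get for $a,b\in I$
\begin{equation}\label{eq:det}
\mathcal{K}\coloneqq\det E|_{I_-\times I_+}=\det\mathsf{F}_-\det\mathsf{g}_+,\qquad\det E|_{(I_-\cup\{a\})\times(\{b\}\cup I_+)}=\pm\mathcal{K}E^*(a,b).
\end{equation}

\textit{Step 2.} By \cite{KL}, there is an exact monoidal functor on modules over the quiver Hecke algebras of type $A_\infty$ that sends segment modules to the $V[a,b]$, and simple modules to simple modules or zero. Under it, the determinantal formula \cite{LM} shows that $\varpi\mathcal{K}=\chi_q(K)$ for a module $K$.

Consider the products of the $[V[a,b]]$ with $a\in I_-\cup I$ and $b\in I\cup I_+$, of a given degree. Their span has a basis of classes of simple modules. Indeed, the transition between products of segment modules and simple modules only exchanges endpoints of segments \cite{Ze}. By \eqref{eq:det}, such a span contains $[X\otimes K^{\otimes r}]$. It therefore contains all composition factors of this module, and hence $[L][K]^r$. Lifting to $\mathscr{R}$, we obtain a polynomial $P$ with
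\begin{equation}\label{eq:P}
\xi\cdot(\det\mathsf{F}_-\det\mathsf{g}_+)^r=P\big(E(a,b),\ \mathsf{F}(a)\mathsf{g}_+,\ \mathsf{F}_-\mathsf{g}(b),\ \mathsf{F}_-\mathsf{g}_+\big)_{a,b\in I}.
\end{equation}

\textit{Step 3.} Give non-zero complex values to all $\lambda_k(j)$ with $|j|\leq R$ or $k>M$. We claim that $(\mathsf{F}_-,\mathsf{g}_+)$ runs over a Zariski dense set of pairs of matrices as the other variables vary.

Put $\mathsf{f}_k=(1-\mathbf{L}_{k+1})\cdots(1-\mathbf{L}_M)\mathsf{f}$. The equation $\mathbf{A}\mathsf{f}=0$ reads
\[
\mathsf{f}(j)=\sum_{k=1}^M\lambda_k(j)\,\mathsf{f}_k(j+1).
\]
The vectors $\mathsf{f}_k(j+1)$ form a basis, and for $j<-R$ they depend only on variables with larger argument. So the vectors $\mathsf{f}(j)$ with $j<-R$ can be chosen generically one after another. The same then holds for $\mathsf{F}(j)$, which is $\mathsf{f}(j)$ plus a fixed combination of $\mathsf{f}(j+1),\dots,\mathsf{f}(j+N)$. The argument for $\mathsf{g}$ is symmetric and uses the variables with $j>R$.

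We may therefore substitute $\mathsf{F}_-=h$ and $\mathsf{g}_+=h^{-1}$ in \eqref{eq:P}, for any $h\in GL_M(\mathbb{C})$. Averaging over the unitary group expresses $\xi$ as a $GL_M$-invariant polynomial in the $E(a,b)$, $\mathsf{F}(a)$ and $\mathsf{g}(b)$ with $a,b\in I$. This polynomial does not depend on the chosen values. By the first fundamental theorem of invariant theory, $\xi$ is a polynomial in the $E(a,b)$ and the $\mathsf{F}(a)\mathsf{g}(b)=E(a,b)-E^*(a,b)$. Its coefficients can be taken rational, since all these elements lie in $\mathscr{R}$.
\end{proof}

\end{document}
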